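\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\wa}{\mathrm{wa}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
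\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Line bundles on $p$-adic period domains]{On the cohomology of line bundles on $p$-adic period domains in complete flag varieties: a short unconditional proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bG$ be a split connected reductive group over $\BQ_p$ and let $\sF^{\wa}$ be a period domain for the trivial $\bG$-isocrystal in the complete flag variety. Assuming a conjecture on analytic local cohomology, Spenke described the cohomology of certain homogeneous line bundles on $\sF^{\wa}$ by a complex of locally analytic Steinberg representations. We give a short proof of this theorem which does not need the conjecture. It works with compact supports and reduces the contribution of each Schubert cell to the termwise integration of power series in one variable.
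\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A $p$-adic period domain, as defined by Rapoport and Zink \cite{RZ} in analogy with the domains of Griffiths, is the open part of a flag variety on which the filtration of a given isocrystal is weakly admissible. The best understood example is Drinfeld's half space. Its de Rham and \'etale cohomology were determined by Schneider and Stuhler \cite{SS}. The study of its coherent cohomology goes back to Morita \cite{Mo} in dimension one. In arbitrary dimension, Schneider and Teitelbaum \cite{ST1} treated the canonical bundle and Orlik \cite{O2} all homogeneous vector bundles; see \cite{Li, LSW} for recent work. Spenke \cite{Sp} went beyond the Drinfeld case by considering period domains in complete flag varieties.

Our aim is a simpler proof of the main theorem of \cite{Sp}. Let $\bG$ be a split connected reductive group over $K=\BQ_p$, with Borel subgroup $\bB$, simple roots $\Delta$ and Weyl group $W$. Let $\sF^{\wa}$ be the non-empty period domain in $\sF=\bG/\bB$ attached to the trivial isocrystal and a regular cocharacter $\mu$. For a dominant weight $\lambda$ put $\CE_\lambda=\CL_\lambda\otimes\omega_\sF$, where $\CL_\lambda$ is the homogeneous line bundle whose fibre at the base point has weight $\lambda$.

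\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $i_0=\dim\sF-|\Delta|$ and let $C_\bullet$ be the chain complex with terms
\[
C_{i_0-l}=\bigoplus_{w\in\Omega_\emptyset,\ l(w)=l}V_B^G(w)
\]
and differentials induced by the BGG resolution. For every $i$, the space $H^i(\sF^{\wa},\CE_\lambda)$ is a nuclear Fr\'echet space, and its strong dual is isomorphic to $H_i(C_\bullet)$ as a topological representation of $G=\bG(K)$.
\end{theorem}

The subset $\Omega_\emptyset\subset W$ depends on $\mu$ (cf.\ (\ref{omega})), and $V_B^G(w)$ is the locally analytic Steinberg representation of weight $w\cdot\lambda$ (cf.\ (\ref{steinberg})). In \cite[Theorem 1.1]{Sp} this statement is proved under a conjecture \cite[Assumption/Conjecture 3.16]{Sp}. It predicts that local cohomology with support in tubes around certain unions of Schubert varieties is a specific completion of algebraic local cohomology. We neither use nor prove that conjecture.

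Here is the idea of our proof. By Serre duality we may compute the compactly supported cohomology of $\CO(\lambda):=\CL_{-\lambda}$ instead. On the Berkovich space this is ordinary sheaf theory, and exactness can be tested on stalks. Orlik's fundamental complex reduces the problem to the compactly supported cohomology of the \emph{germs} of $\CO(\lambda)$ along families of Schubert cells. Now if $s$ is a simple reflection with $ws<w$, then $C(w)\cup C(ws)$ is a $\BP^1$-bundle with section $C(ws)$. Along this section, germs modulo fibrewise global sections are power series modulo polynomials of degree $\le k$, and the $(k+1)$-st derivative identifies them with germs of $\CO(s\cdot\lambda)$. Hence
\[
H^j_c\big(C(w),\CO(\lambda)\big)\cong H_c^{j-1}\big(C(ws),\CO(s\cdot\lambda)\big).
\]
After $l(w)$ steps the cell is a point, and the family of these points is $\sF(K)$. The germs along $\sF(K)$ are, by definition, a locally analytic principal series. Thus algebraic local cohomology, tubes, completed enveloping algebras, derived inverse limits and the exactness of the Orlik--Strauch functor \cite{OSt} all drop out.

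From \cite{Sp} we keep the plan of filtering the fundamental complex by length, and one observation on roots, which we prove anew (Lemma \ref{roots}). Two substantial inputs of \cite{Sp} also receive short proofs here. The first is the acyclicity of the fundamental complex, due to Orlik (\cite{O1}, \cite[Theorem 6.9]{CDHN}). We deduce it from the Bruhat filtration of the Tits building, used as by Borel and Serre \cite{BS}, and a sign argument in the spirit of Langlands' combinatorial lemma. The second is the resolution of $V_B^G(w)$ due to Orlik and Schraen \cite{OSch}, whose induction we carry out geometrically.

Moving through $W$ by $\BP^1$-fibrations is Demazure's method \cite{De}. Our use of it is a $p$-adic counterpart of the intertwining functors of \cite{BeBe} and of the complex analytic localization of \cite{HT}; in rank one it is Morita duality. A similar passage between adjacent cells, for algebraic local cohomology, is the main step of the preprint \cite{Pre}. For BGG operators between locally analytic principal series see \cite{Jo}.

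There are two parts. Section \ref{s:prelim} lists the standard results we quote, among them Serre duality for Stein spaces and the Hilbert--Mumford description of $\sF^{\wa}$, and proves three elementary lemmas. In the second part, Section \ref{s:setup} introduces the relevant complexes and Section \ref{s:complement} treats the complement of $\sF^{\wa}$. Section \ref{s:cells} contains the computation sketched above, Section \ref{s:top} deals with topologies, and Section \ref{s:results} concludes.

\subsection{Notations}
Throughout, $K=\BQ_p$ for an arbitrary prime $p$. If $\mathbf H$ is an algebraic group over $K$, then $H=\mathbf H(K)$. The strong dual of $V$ is $V'$. Analytic spaces are Berkovich spaces, and sheaves are sheaves of $K$-vector spaces on the underlying topological spaces. Subvarieties and coherent sheaves keep their names after analytification. \emph{Restriction always means the inverse image of sheaves}, never the coherent pullback, and is omitted from the notation. For a locally closed subset $Z$, the constant sheaf on $Z$ extended by zero is $K_Z$. Locally constant $K$-valued functions are denoted by $C^\infty$.

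\section{Preliminaries}\label{s:prelim}

\subsection{Cohomology with compact support}\label{s:sheaves}
On locally compact Hausdorff spaces we use proper base change, the projection formula, and the fact that $H^j_c$ commutes with direct sums \cite[Chapter II]{KS}. On a locally profinite space the functor $\Gamma_c$ is exact.

Let $X$ be the analytification of a smooth, projective, geometrically connected $K$-variety of dimension $n$. It is compact, second countable and of finite cohomological dimension. The coherent cohomology of an open subset agrees with that of the associated rigid space, and coherent direct images under proper algebraic morphisms commute with analytification (\cite[\S3.4]{Be1}, \cite[\S\S1.2, 1.3, 1.6]{Be2}).

We call $U\subset X$ \emph{basic} if $U=\{x\in(\Spec A)^{\an}: |f_1(x)|,\dots,|f_m(x)|<1\}$ for an affine open subvariety $\Spec A$ and $f_i\in A$. The basic sets are smooth Stein spaces without boundary. They form a basis of the topology which is stable under finite intersections.

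\begin{theorem}[Theorem B and Serre duality; \cite{Ki}, \cite{Ch, vP, Bey}]\label{serre}
Let $\CE$ be a vector bundle on $X$, let $\CL=\CE^\vee\otimes\omega_X$, and let $U$ be basic. Then $\CE(U)$ is a nuclear Fr\'echet space, $H^i(U,\CE)=0$ for $i\ne0$, and $H^j_c(U,\CL)=0$ for $j\neq n$. The pairing
\[
\CE(U)\times H^n_c(U,\CL)\to H^n_c(U,\omega_X)\to H^n(X,\omega_X)\cong K
\]
induces a bijection $H^n_c(U,\CL)\to\CE(U)'$.
\end{theorem}

This formulation includes the compatibility of the trace map with open immersions, for which see also the theorem in the introduction of \cite{AL}. We next recall how cellular cohomology works.

\begin{lemma}\label{cellular}
Let $h^*$ be a cohomological functor and let $\CK=F^0\supset F^1\supset\cdots$ be a complex with a finite filtration. Suppose that, for some $r$, we have $h^j(F^l/F^{l+1})=0$ whenever $j\ne r+l$. The connecting maps make $C^l=h^{r+l}(F^l/F^{l+1})$ a complex. The map $h^{r+l}(F^l)\to C^l$ is a bijection onto the cocycles, and $h^{r+l}(F^l)\to h^{r+l}(\CK)$ is surjective with kernel the coboundaries.
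\end{lemma}

\begin{proof}
By d\'evissage, $h^j(F^l)=0$ for $j<r+l$ and $h^j(\CK/F^{l-1})=0$ for $j\geq r+l-1$. The first vanishing gives an exact sequence $0\to h^{r+l}(F^l)\to C^l\to h^{r+l+1}(F^{l+1})$ whose last term injects into $C^{l+1}$. The second identifies $h^{r+l}(\CK)$ with $h^{r+l}(F^{l-1})$, which is the cokernel of $C^{l-1}\to h^{r+l}(F^l)$.
\end{proof}

\subsection{Split reductive groups}\label{s:groups}
Let $\bG\supset\bB\supset\bT$ be a split connected reductive group over $K$, a Borel subgroup and a split maximal torus. The roots of $\bB$ are positive, and $r=|\Delta|$. We fix a $W$-invariant inner product $(\ ,\ )$ on $X_*(\bT)_\BQ$, so that $(\alpha^\vee,-)$ is a positive multiple of $\langle\alpha,-\rangle$. Let $(\varpi_\alpha)_{\alpha\in\Delta}$ be the basis of the span of the coroots which is dual to $\Delta$. As usual, $w\cdot\nu=w(\nu+\rho)-\rho$.

A subset $I\subset\Delta$ gives a parabolic subgroup $\bP_I\supset\bB$ with Weyl group $W_I$. A weight $\nu$ is \emph{$I$-dominant} if $\langle\nu,\alpha^\vee\rangle\ge0$ for all $\alpha\in I$. Put
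\[
I(w)=\{\alpha\in\Delta: w^{-1}\alpha>0\},\qquad W^I=\{w\in W: I\subset I(w)\}.
\]
Then $W^I$ consists of the minimal representatives of $W_I\backslash W$, and $l(vw)=l(v)+l(w)$ for $v\in W_I$ and $w\in W^I$. The projection $W\to W^I$ preserves the Bruhat order, and a Bruhat interval of length two has exactly two inner elements \cite[Chapter 2]{BB}. We write $v\lessdot w$ if $v<w$ and $l(w)=l(v)+1$. The following is well known.

\begin{lemma}\label{chains}
Any two chains $e\lessdot\cdots\lessdot w$ can be transformed into each other by changing one element at a time.
\end{lemma}

\begin{proof}
By induction on $l(w)$, two chains with the same penultimate element are equivalent. Choose a simple reflection $s$ with $ws<w$, and let $v\lessdot w$ with $v\ne ws$. The lifting property \cite[Proposition 2.2.7]{BB} gives $vs<v$ and $vs<ws$. So a chain ending in $vs\lessdot v\lessdot w$ can be changed into one ending in $vs\lessdot ws\lessdot w$.
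\end{proof}

Fix an order on $\Delta$. Given objects $M_I$ for $I\subset J$ and compatible maps $M_{I'}\to M_I$ for $I\subset I'$, let $\Tot_{I\subset J}M_I$ be the complex which has $M_I$ in degree $r-|I|$ and the usual alternating sums as differentials.

\begin{lemma}\label{building}
For each $\alpha\in\Delta$ let $S^\alpha\subset G$ be closed and stable under right multiplication by $P_{\Delta\setminus\{\alpha\}}$. Put
\[
A(g)=\{\alpha\in\Delta: g\notin S^\alpha\},\qquad S_I=\{gP_I\in G/P_I: A(g)\subset I\}.
\]
If $H^q(\Tot_{I\subset\Delta}C^\infty(S_I))\ne0$, then there are $u\in W$ and $g\in BuB$ with $A(g)=I(u^{-1})$ and $q=r-|A(g)|$.
\end{lemma}

\begin{proof}
The profinite set $G/P_I$ is the disjoint union of the cells $BuP_I/P_I$ with $I\subset I(u^{-1})$, and for these $u$ the map $BuB/B\to BuP_I/P_I$ is a homeomorphism. The cells with $l(u)<l$ form a closed subset, and the functions vanishing on these subsets form a subcomplex. The $l$-th graded piece of this filtration is the direct sum, over all $u$ of length $l$, of the complexes
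\[
\Gamma_c\big(BuB/B,\ \Tot_{I\subset I(u^{-1})}K_{\{gB\,:\,A(g)\subset I\}}\big).
\]
The stalk at $gB$ of the complex of sheaves has one copy of $K$ for each $I$ with $A(g)\subset I\subset I(u^{-1})$. If $A(g)\neq I(u^{-1})$, it is zero or the augmented cochain complex of a simplex, hence acyclic. Otherwise it is concentrated in degree $r-|A(g)|$. Since $\Gamma_c$ is exact, the lemma follows.
\end{proof}

Applying this to the Levi factor of $\bP_J$, with every $S^\alpha$ equal to the whole group, we recover the classical fact that
\begin{equation}\label{solomon}
\Tot_{I\subset J}C^\infty(P_J/P_I)\quad\text{has cohomology only in degree }r.
\end{equation}

\subsection{Locally analytic representations}\label{s:reps}
Locally convex spaces of compact type are stable under closed subspaces, Hausdorff quotients and countable direct sums. Continuous surjections between them are open. Strong duality exchanges them with nuclear Fr\'echet spaces and preserves short exact sequences (\cite[\S1]{ST2}, \cite[\S8]{S}). Morphisms between admissible locally analytic representations have closed image, and their kernels and cokernels are admissible \cite[\S6]{ST3}.

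For an $I$-dominant $\nu\in X^*(\bT)$ let $V_I(\nu)$ be the irreducible algebraic representation of $\bP_I$ of highest weight $\nu$. The locally analytic induction $I_{P_I}^G(\nu)=\Ind_{P_I}^G(V_I(\nu)')$ is admissible. Evaluation at a highest weight vector embeds it into
\[
I_B^G(\nu)=\{f\colon G\to K\text{ locally analytic}: f(gb)=\nu(b)f(g)\},
\]
and these subspaces decrease as $I$ grows. For a fixed dominant $\lambda$ and $w\in W$, put
\begin{equation}\label{steinberg}
V_B^G(w)=I_B^G(w\cdot\lambda)\Big/\sum_{\emptyset\ne I\subset I(w)}I_{P_I}^G(w\cdot\lambda).
\end{equation}

Let $\sF=\bG/\bB$, $n=\dim\sF$ and, from now on, $X=\sF^{\an}$. The group $G$ acts continuously on $X$. Let $\CO(\nu)=\CL_{-\nu}$ be the line bundle whose local sections are the functions on $\bG$ with $f(gb)=\nu(b)f(g)$. A germ of an analytic function at a $K$-point is a convergent power series, so that
\[
\Gamma(G/B,\CO(\nu))=I_B^G(\nu),\qquad\text{where } G/B=\sF(K)\subset X.
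\]

Let $U(\mathfrak g)$ act on functions on $\bG$ by differentiating right translation. A morphism of Verma modules $M(\nu')\to M(\nu)$ sending $1$ to $\mathfrak y\cdot1$ induces the $G$-equivariant map $f\mapsto\mathfrak yf$ from $\CO(\nu)$ to $\CO(\nu')$. The resulting continuous map $I_B^G(\nu)\to I_B^G(\nu')$ is the one given by the functor $\CF^G_B$ of \cite{OSt}. In particular, let $\alpha\in\Delta$ with $k=\langle\nu,\alpha^\vee\rangle\ge0$, and let $y_\alpha$ be a basis of $\mathfrak g_{-\alpha}$. Then we have
\[
D_\alpha=y_\alpha^{k+1}\colon\CO(\nu)\to\CO(s_\alpha\cdot\nu).
\]
Fix a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_l}$ for each $w\in W$. If $w\in W_J$ and $\nu$ is $J$-dominant, then
\begin{equation}\label{positive}
\langle s_{\alpha_{j+1}}\cdots s_{\alpha_l}\cdot\nu,\alpha_j^\vee\rangle\ge0\qquad(1\le j\le l),
\end{equation}
because $s_{\alpha_l}\cdots s_{\alpha_{j+1}}\alpha_j$ is a positive root in the span of $J$. So $D_w=D_{\alpha_1}\circ\cdots\circ D_{\alpha_l}$ is defined on $\CO(\nu)$. It is induced by an embedding $M(w\cdot\nu)\hookrightarrow M(\nu)$.

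\subsection{Period domains}
Let $\mu\in X_*(\bT)$ satisfy $\langle\alpha,\mu\rangle>0$ for all $\alpha\in\Delta$, and let $\sF^{\wa}\subset X$ be the open set of weakly admissible filtrations of type $\mu$ on the trivial $\bG$-isocrystal. As in \cite{Sp}, we assume that $\mu$ lies in the rational span of the coroots, which is the condition for $\sF^{\wa}\neq\emptyset$. Write $C(w)=\bB w\bB/\bB$ and $C_I(w)=\bP_Iw\bB/\bB=\bigsqcup_{v\in W_I}C(vw)$. For $I\subset\Delta$ put
\begin{equation}\label{omega}
\Omega_I=\{w\in W:(w\mu,\varpi_\alpha)>0\text{ for all }\alpha\in\Delta\setminus I\},\qquad Y_I=\bigcup_{w\in\Omega_I}C(w).
\end{equation}
The only fact about $\sF^{\wa}$ that we use is Totaro's Hilbert--Mumford criterion \cite{To}, in the form of \cite[Corollary 2.4, Proposition 4.1]{O1}:
\begin{equation}\label{HM}
X\setminus\sF^{\wa}=\bigcup_{\alpha\in\Delta}\ \bigcup_{g\in G}gY_{\Delta\setminus\{\alpha\}}.
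\end{equation}

\section{Cohomological computations}

\subsection{Setup}\label{s:setup}
Fix a dominant weight $\lambda$ and put $\CE_\lambda=\CO(-\lambda)\otimes\omega_\sF$. For a complex of sheaves $\CK$ on $X$ we abbreviate
\[
h^j(\CK)=H^j(X,\CK\otimes_K\CO(\lambda)).
\]

We first make the differentials of $C_\bullet$ explicit. For $v\lessdot w$ we have $M(w\cdot\lambda)\subset M(v\cdot\lambda)$ inside $M(\lambda)$. The inclusion induces
\[
p_{v,w}\colon I_B^G(v\cdot\lambda)\to I_B^G(w\cdot\lambda)\qquad\text{with}\qquad p_{v,w}\circ D_v=D_w .
\]
The differential of a BGG resolution consists of these inclusions multiplied by scalars $c(v,w)\in K^\times$ \cite[\S\S4.2, 5.2, 6.8]{H}, and
\begin{equation}\label{square}
c(u,v)c(v,w)=-c(u,v')c(v',w)\qquad\text{for }u\lessdot v,v'\lessdot w,\ v\ne v'.
\end{equation}
The differential of $C_\bullet$ is induced by the maps $c(v,w)p_{v,w}$ (cf.\ \cite[Remark 3.12 and the proof of Lemma 3.27]{Sp}). Our proof will show again that they pass to the quotients (\ref{steinberg}).

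Call $\Sigma\subset W$ a \emph{lower set} if $v\le w\in\Sigma$ implies $v\in\Sigma$. By Lemma \ref{roots} below, $\Omega_\emptyset$ is one. Let $c'$ be another system of non-zero scalars on $\Omega_\emptyset$ satisfying (\ref{square}). By Lemma \ref{chains}, the product of the ratios $c'/c$ along a chain $e\lessdot\cdots\lessdot w$ depends only on $w$. Rescaling the summands by these products shows that $c$ and $c'$ give isomorphic complexes $C_\bullet$.

Next we introduce some complexes of sheaves. Define
\[
\pos_I\colon G/P_I\times X\to W^I\qquad\text{by}\qquad g^{-1}x\in C_I\big(\pos_I(gP_I,x)\big),
\]
and put $Z_I(\Sigma)=\pos_I^{-1}(\Sigma)$ for $\Sigma\subset W$. Let $\pr$ be the projection to $X$. If $\Sigma$ is a lower set, so is the preimage of $\Sigma\cap W^I$ under $W\to W^I$. Hence $\bigcup_{w\in\Sigma\cap W^I}C_I(w)$ is closed, and $Z_I(\Sigma)$ is compact. For $I\subset I'$ we have $\pos_{I'}\le\pos_I$, so $Z_I(\Sigma)$ maps to $Z_{I'}(\Sigma)$. Pullback along these maps defines, for $J\subset\Delta$, a $G$-equivariant complex
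\begin{equation}\label{K}
\CK_J(\Sigma)=\Tot_{I\subset J}\ \pr_*K_{Z_I(\Sigma)} .
\end{equation}
If $\Sigma=\Sigma_1\setminus\Sigma_2$ for lower sets $\Sigma_2\subset\Sigma_1$, we let $\CK_J(\Sigma)$ be the kernel of the surjection $\CK_J(\Sigma_1)\to\CK_J(\Sigma_2)$. It is again given by (\ref{K}); on stalks, the maps extend a function by zero, pull it back and restrict it. We drop $J$ if $J=\Delta$ and write $w$ for $\{w\}$.

The complex $\CK_J(\Sigma)$ has the \emph{length filtration} $F^l=\CK_J(\{w\in\Sigma:l(w)\ge l\})$. Since elements of equal length are incomparable, and $Z_I(w)$ is empty unless $I\subset I(w)$, we have
\begin{equation}\label{graded}
F^l/F^{l+1}=\bigoplus_{w\in\Sigma,\ l(w)=l}\CK_J(w),\qquad\CK_J(w)=\CK_{J\cap I(w)}(w).
\end{equation}
Finally, the fibres of $\pr$ are profinite. So for every sheaf $\CF$ on $X$,
\begin{equation}\label{projection}
H^j(X,\pr_*K_{Z_I(\Sigma)}\otimes_K\CF)=H^j_c(Z_I(\Sigma),\CF).
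\end{equation}

\subsection{The geometry of the complement of $\sF^{\wa}$}\label{s:complement}
Part (ii) of the next lemma is essentially \cite[Lemma 3.24]{Sp}.

\begin{lemma}\label{roots}
\textup{(i)} If $v\le w$, then $(v\mu,\varpi_\alpha)\ge(w\mu,\varpi_\alpha)$ for all $\alpha\in\Delta$. In particular, each $\Omega_I$ is a lower set.

\textup{(ii)} For $I\subset\Delta$ we have $W^I\cap\Omega_I=W^I\cap\Omega_\emptyset$, and $Z_I(\Omega_\emptyset)=\{(gP_I,x):x\in gY_I\}$.
\end{lemma}

\begin{proof}
(i) We may assume $w=s_\beta v$ with $\beta>0$ and $v^{-1}\beta>0$. Then $v\mu-w\mu=\langle v^{-1}\beta,\mu\rangle\beta^\vee$ is a positive multiple of $\beta^\vee$.

(ii) Let $w\in W^I\cap\Omega_I$ and write $w\mu=\sum m_\alpha\alpha^\vee$. As $m_\alpha$ has the sign of $(w\mu,\varpi_\alpha)$, the set $N=\{\alpha: m_\alpha\le0\}$ lies in $I$. For $\alpha\in N$ we therefore have $w^{-1}\alpha>0$, hence $(w\mu,\alpha^\vee)>0$. Put $z=\sum_{\alpha\in N}m_\alpha\alpha^\vee$. Distinct simple coroots have non-positive inner product, so $(z,\alpha^\vee)\ge(w\mu,\alpha^\vee)>0$ for $\alpha\in N$. It follows that $(z,z)\le0$. Thus $z=0$, which forces $N=\emptyset$, that is, $w\in\Omega_\emptyset$. The second assertion follows from the first, because $\Omega_I$ is stable under left multiplication by $W_I$.
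\end{proof}

So $\CK(\Omega_\emptyset)$ is Orlik's fundamental complex, except that its first term is $K_X$.

\begin{proposition}\label{fundamental}
The inclusion $K_{\sF^{\wa}}\subset K_X$ defines a quasi-isomorphism $K_{\sF^{\wa}}\to\CK(\Omega_\emptyset)$.
\end{proposition}

\begin{proof}
By Lemma \ref{roots}, the stalk of $\CK(\Omega_\emptyset)$ at $x$ is the complex of Lemma \ref{building} for $S^\alpha=\{g\in G:x\in gY_{\Delta\setminus\{\alpha\}}\}$. If $x\in\sF^{\wa}$, all $S^\alpha$ are empty by (\ref{HM}), and the stalk is $K$ in degree $0$.

Let $x\notin\sF^{\wa}$. After translating by $G$ we may assume that $x\in C(y)$ with $(y\mu,\varpi_\alpha)>0$ for some $\alpha$. Choose $\tau=\sum_\beta t_\beta\varpi_\beta$ with all $t_\beta>0$, so close to $\varpi_\alpha$ that $(y\mu,\tau)>0$. Let $u\in W$ and $g\in buB$ with $b\in B$, and define $v$ by $g^{-1}x\in C(v)$. The $\bT$-stable variety $C(y)\cap uC(v)$ is non-empty, since its analytification contains $b^{-1}x$. Every $\bT$-orbit in $uC(v)$ has $uv\bB$ in its closure, so $uv\le y$. Lemma \ref{roots}(i) gives
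\[
0<(y\mu,\tau)\le(uv\mu,\tau)=(v\mu,u^{-1}\tau)=\sum_{\beta\in\Delta}\langle u\beta,\tau\rangle\,(v\mu,\varpi_\beta).
\]
The first factor of a summand is positive exactly for $\beta\in I(u^{-1})$, and the second exactly for $\beta\notin A(g)$. If $A(g)=I(u^{-1})$, every summand would be $\le0$. So this equality never holds, and the stalk is acyclic by Lemma \ref{building}.
\end{proof}

\subsection{Cohomology along Schubert cells}\label{s:cells}
Let $\alpha\in\Delta$, $s=s_\alpha$ and $k=\langle\nu,\alpha^\vee\rangle\ge0$. The line bundle $\CO(\nu)$ has degree $k$ on the fibres of the $\BP^1$-bundle $\pi\colon X\to(\bG/\bP_{\{\alpha\}})^{\an}$, so $R^j\pi_*\CO(\nu)=0$ for $j>0$. Put $\CM=\pi^{-1}\pi_*\CO(\nu)$.

\begin{lemma}\label{poincare}
The sequence
\[
0\to\CM\to\CO(\nu)\xrightarrow{D_\alpha}\CO(s\cdot\nu)\to0
\]
is a complex. It is exact at every point of $gC(u)$, for $g\in G$ and $u\in W$ with $us>u$.
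\end{lemma}

\begin{proof}
Let $\bN$ be the unipotent radical of the parabolic subgroup opposite to $\bP_{\{\alpha\}}$. For $u\in W$, with a representative $\dot u\in G$, consider the chart
\[
\bN\times\BA^1\to\sF,\qquad(z,t)\mapsto\dot u\,z\exp(ty_\alpha)\bB .
\]
These charts cover $\sF$, and evaluation at $\dot uz\exp(ty_\alpha)$ trivializes both line bundles. In such a chart $\pi$ is the projection to $\bN$, the operator $D_\alpha$ is $(\partial/\partial t)^{k+1}$, and $\CM$ consists of the polynomials in $t$ of degree $\le k$ with coefficients analytic in $z$. So we have a complex.

By equivariance we may assume $g=1$. In the chart for $u$, the cell $C(u)$ is the product of the root groups of those $\beta<0$ with $u\beta>0$. If $us>u$, then $-\alpha$ is not among them, so every analytic point of $C(u)$ has the form $(z,0)$. This point has the neighbourhood basis $V\times\{|t|\le\epsilon\}$, where $V$ runs through the affinoid neighbourhoods of $z$ and $\epsilon\to0$. Hence a germ at $(z,0)$ is a series $\sum a_mt^m$ with $a_m\in\CO(V)$ and $\|a_m\|\epsilon^m\to0$, for some $V$ and $\epsilon$. The kernel of $(\partial/\partial t)^{k+1}$ consists of the polynomials of degree $\le k$. As $|1/m|\le m$, the termwise primitive of a series converges for every smaller $\epsilon$. This gives surjectivity.
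\end{proof}

Taking $u=e$ and sections over the profinite set $G/B$, we see that $D_\alpha\colon I_B^G(\nu)\to I_B^G(s\cdot\nu)$ is onto. Therefore
\begin{equation}\label{onto}
\text{all the maps } D_w\colon I_B^G(\lambda)\to I_B^G(w\cdot\lambda)\text{ and }p_{v,w}\text{ are surjective.}
\end{equation}

For $v\lessdot w$, the set $Z_I(v)$ is closed in $Z_I(\{v,w\})$ with complement $Z_I(w)$. We denote the connecting maps $H_c^{j-1}(Z_I(v),-)\to H^j_c(Z_I(w),-)$ by $\partial_{v,w}$.

\begin{lemma}\label{step}
Let $w\in W^I$ with $ws<w$. Then $ws\in W^I$, and there are $G$-equivariant isomorphisms
\[
\theta\colon H^j_c(Z_I(w),\CO(\nu))\xrightarrow{\ \sim\ }H_c^{j-1}(Z_I(ws),\CO(s\cdot\nu))
\]
with $\theta\circ\partial_{ws,w}=D_\alpha$. They commute with the pullback maps for $I\subset I'\subset I(w)$.
\end{lemma}

\begin{proof}
For $v\in W_I$ we have $l(vws)\le l(v)+l(ws)=l(vw)-1$, hence equality. So $ws\in W^I$, and $us>u$ for all $u\in W_Iws$. For such $u$, the set $C(u)\sqcup C(us)$ is a union of fibres of $\pi$, and $C(u)$ meets each of them in exactly one point. Thus $Z_I(\{ws,w\})$ is a union of fibres of $\mathrm{id}\times\pi$, and $Z_I(w)$ omits exactly one point of each.

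Let $\CQ$ be the cone of $\CM\to\CO(\nu)$. A fibre $\pi^{-1}(z)$ is a Berkovich projective line, hence compact and contractible \cite{Be1}. On it, $\CM$ is constant with value $(\pi_*\CO(\nu))_z$, and by proper base change this value is $R\Gamma(\pi^{-1}(z),\CO(\nu))$. So $\CQ$ has no cohomology on the fibre, and $\CM$ has no compactly supported cohomology on the fibre minus a point. Proper base change now gives
\[
H^*_c(Z_I(w),\CM)=0,\qquad H^*_c(Z_I(\{ws,w\}),\CQ)=0 .
\]
Consequently the first two of the maps
\begin{multline*}
H^j_c(Z_I(w),\CO(\nu))\longrightarrow H^j_c(Z_I(w),\CQ)\\
\xleftarrow{\ \partial_{ws,w}\ }H^{j-1}_c(Z_I(ws),\CQ)\xrightarrow{\ D_\alpha\ }H_c^{j-1}(Z_I(ws),\CO(s\cdot\nu))
\end{multline*}
are bijective. So is the third, by Lemma \ref{poincare}. Let $\theta$ be the composite. Its properties follow from the naturality of connecting maps.
\end{proof}

For the fixed reduced expression of $w$, let $\partial_w$ be the composite of the connecting maps along the chain $e\lessdot s_{\alpha_1}\lessdot s_{\alpha_1}s_{\alpha_2}\lessdot\cdots\lessdot w$.

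\begin{proposition}\label{cells}
Let $J\subset\Delta$, let $\nu$ be $J$-dominant, let $w\in W_J$ and $I\subset J\cap I(w)$. Then $H^j_c(Z_I(w),\CO(\nu))=0$ for $j\neq l(w)$, and there is a $G$-equivariant linear isomorphism
\[
\Theta_w\colon H_c^{l(w)}(Z_I(w),\CO(\nu))\xrightarrow{\ \sim\ }I_{P_I}^G(w\cdot\nu).
\]
As $I$ varies, pullback maps correspond to inclusions. For $I=\emptyset$ we have $\Theta_w\circ\partial_w=D_w$ on $I_B^G(\nu)$.
\end{proposition}

\begin{proof}
By (\ref{positive}) we may apply Lemma \ref{step} to $s_{\alpha_l},\dots,s_{\alpha_1}$ in turn. This gives
\[
H^j_c(Z_I(w),\CO(\nu))\cong H^{j-l(w)}(Z_I(e),\CO(w\cdot\nu)).
\]
The weight $w\cdot\nu$ is $I$-dominant, as $w^{-1}$ maps $I$ to positive roots in the span of $J$. Let $q\colon X\to(\bG/\bP_I)^{\an}$ be the projection. Then $\pr$ identifies $Z_I(e)$ with $q^{-1}(G/P_I)$. By the Borel--Weil--Bott theorem, $Rq_*\CO(w\cdot\nu)$ is the homogeneous vector bundle with fibre $V_I(w\cdot\nu)'$, placed in degree $0$. Its restriction to the profinite set $G/P_I$ has no higher cohomology, and its sections there are the locally analytic sections, that is, $I_{P_I}^G(w\cdot\nu)$. Pullback to $Z_\emptyset(e)=G/B$ is the embedding into $I_B^G(w\cdot\nu)$. The last formula follows by iterating $\theta\circ\partial_{ws,w}=D_\alpha$, since the morphisms of sheaves $D_\alpha$ commute with all connecting maps.
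\end{proof}

Write $A(J,\nu)=\Tot_{I\subset J}I_{P_I}^G(\nu)$. This complex ends with $I_B^G(\nu)$ in degree $r$. For $J$, $\nu$ and $w$ as in the proposition, (\ref{projection}) yields
\begin{equation}\label{row}
H^j(X,\CK_J(w)\otimes_K\CO(\nu))=H^{j-l(w)}\big(A(J\cap I(w),w\cdot\nu)\big).
\end{equation}

\begin{corollary}[cf.\ {\cite[Theorem 4.2]{OSch}}]\label{resolution}
For $J$-dominant $\nu$, the complex $A(J,\nu)$ has cohomology only in degree $r$.
\end{corollary}

\begin{proof}
We use induction on $|J|$. The length filtration for the lower set $W_J$ gives an exact sequence
\[
0\to F^1\to\CK_J(W_J)\to\CK_J(e)\to0 .
\]
The non-zero stalks of $\CK_J(W_J)$ lie on the disjoint sets $gC_J(e)$, $g\in G/P_J$, and are isomorphic to the complex (\ref{solomon}). So $\CK_J(W_J)\otimes\CO(\nu)$ has no hypercohomology in degrees $<r$. For $e\ne w\in W_J$ we have $J\cap I(w)\subsetneq J$. By (\ref{graded}), (\ref{row}) and induction, $F^1\otimes\CO(\nu)$ has no hypercohomology in degrees $\le r$. Hence $\CK_J(e)\otimes\CO(\nu)$ has none in degrees $<r$. By (\ref{row}) for $w=e$, this is the claim.
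\end{proof}

\subsection{Topologies and duality}\label{s:top}
So far we have only dealt with vector spaces. We now topologize all groups $h^j(\CK)$ at once by resolving $\CK$ by Stein opens, in the manner of \cite{RR, vP}.

A \emph{basic sum} is a sheaf $\bigoplus_aK_{U_a}$ for a countable family of basic sets $U_a$. Let $\CC$ be the category of quotients of basic sums. It contains every sheaf $\CK$ whose sections over each compact set have countable dimension: take $\bigoplus_UK_U\otimes\Gamma(\overline U,\CK)\to\CK$, with $U$ in a countable basis of basic sets. This applies to all subsheaves of $f_!K$, where $f\colon Z\to X$ is continuous and $Z$ is locally compact Hausdorff and second countable, since a closed subset of $Z$ has only countably many compact open subsets. In particular, it applies to the terms of $\CK_J(\Sigma)$, to $K_{\sF^{\wa}}$ and to subsheaves of basic sums. So $\CC$ is abelian, and $D^-(\CC)$ is obtained from the homotopy category of bounded above complexes of basic sums by inverting the quasi-isomorphisms \cite[\S1.7]{KS}.

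\begin{proposition}\label{topology}
The spaces $h^j(\CK)$, for $\CK\in D^-(\CC)$, carry locally convex topologies with the following properties.
\begin{enumerate}
\item[(i)] The maps induced by morphisms in $D^-(\CC)$, including connecting maps, are continuous, and they are open if surjective. If $h^j(\CK)$ is Hausdorff, it is of compact type.
\item[(ii)] If all $h^j(K_{\sF^{\wa}})$ are Hausdorff, then $H^i(\sF^{\wa},\CE_\lambda)$ is a nuclear Fr\'echet space, and its strong dual is $G$-equivariantly isomorphic to $h^{n-i}(K_{\sF^{\wa}})$.
\item[(iii)] The topology on $h^0(K_{G/B})=I_B^G(\lambda)$ is the usual one.
\end{enumerate}
\end{proposition}

\begin{proof}
The product $\CE_\lambda\otimes_K\CO(\lambda)\to\omega_X$ gives natural pairings
\begin{equation}\label{pairing}
\Ext^i(\CK,\CE_\lambda)\times h^{n-i}(\CK)\to H^n(X,\omega_X)\cong K .
\end{equation}
Let $\CP=\bigoplus K_{U_a}$ be a basic sum. By Theorem \ref{serre}, both groups vanish for $\CK=\CP$ and $i\ne0$, and $h^n(\CP)$ is the dual of the nuclear Fr\'echet space $\Hom(\CP,\CE_\lambda)=\prod\CE_\lambda(U_a)$. So it is a space of compact type. A section of a basic sum is locally a finite linear combination of the generators. Hence morphisms of basic sums induce continuous maps on $\Hom(-,\CE_\lambda)$, and therefore on $h^n$.

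Now resolve $\CK$ by a bounded above complex $\CP^\bullet$ of basic sums. Then $\Hom(\CP^\bullet,\CE_\lambda)$ computes $\Ext^*(\CK,\CE_\lambda)$. As $X$ has finite cohomological dimension, the dual complex $E^\bullet=h^n(\CP^{\bullet-n})$ computes $h^*(\CK)$. We give $h^j(\CK)=H^j(E^\bullet)$ the subquotient topology. Up to sign, (\ref{pairing}) is induced by the duality of the two complexes. So it is continuous in the second variable.

(i) A morphism of complexes of basic sums induces a continuous map $E_1^\bullet\to E_2^\bullet$. If it is surjective on $H^j$, then the map $Z^j(E_1^\bullet)\oplus E_2^{j-1}\to Z^j(E_2^\bullet)$ to the cocycles is surjective, hence open. So the map on $H^j$ is open. In particular, quasi-isomorphisms induce homeomorphisms, and the topology is well defined and functorial on $D^-(\CC)$. A Hausdorff quotient of $Z^j(E^\bullet)$ is of compact type.

(ii) Take for $\CP^\bullet$ the \v Cech resolution of $K_{\sF^{\wa}}$ given by a countable covering by basic sets. Then $\Hom(\CP^\bullet,\CE_\lambda)$ is a \v Cech complex. It induces the usual topology on $H^i(\sF^{\wa},\CE_\lambda)$, by the argument of (i) for the refinement map to the Fr\'echet complex of a countable admissible affinoid covering. By hypothesis the differentials of $E^\bullet$ have closed image, so strong duality commutes with cohomology. The resulting isomorphism is given by (\ref{pairing}). It is equivariant because $G$ acts trivially on $H^n(X,\omega_X)$.

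(iii) Let $x\in G/B$, with skyscraper sheaf $\kappa(x)$. By Serre duality on $\sF$, the line $\Ext^n_{\CO_\sF}(\kappa(x),\CE_\lambda)$ is dual to the fibre of $\CO(\lambda)$ at $x$. A generator gives a class $K_{G/B}\to\kappa(x)\to\CE_\lambda[n]$, and pairing with this class is a non-zero multiple of evaluation at $x$. So all evaluations are continuous. Thus $h^0(K_{G/B})$ is Hausdorff, hence of compact type, and the identity map to $I_B^G(\lambda)$ has closed graph. The open mapping theorem, applied to the two projections of the graph, finishes the proof.
\end{proof}

\subsection{Results}\label{s:results}

\begin{theorem}\label{main}
For every $i$, the space $H^i(\sF^{\wa},\CE_\lambda)$ is a nuclear Fr\'echet space, and there is a $G$-equivariant topological isomorphism
\[
H^i(\sF^{\wa},\CE_\lambda)'\cong H_i(C_\bullet).
\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{cellular} to the length filtrations of $\CK(\Omega_\emptyset)$ and of its subcomplex $\CK_\emptyset(\Omega_\emptyset)$. All maps below are $G$-equivariant.

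\emph{The terms.} By (\ref{row}) and Corollary \ref{resolution}, the groups $h^j(\CK(w))$ vanish for $j\ne r+l(w)$. By Proposition \ref{cells}, so do the groups $h^j(\CK_\emptyset(w))=H_c^{j-r}(Z_\emptyset(w),\CO(\lambda))$. Moreover, $\Theta_w$ identifies
\begin{equation}\label{terms}
h^{r+l(w)}(\CK_\emptyset(w))\to h^{r+l(w)}(\CK(w))\qquad\text{with}\qquad I_B^G(w\cdot\lambda)\twoheadrightarrow V_B^G(w).
\end{equation}
So the lemma applies to both complexes. The cellular complex $C^\bullet$ of $\CK(\Omega_\emptyset)$ has the terms $C^l=C_{i_0-l}$, and it is a quotient of the cellular complex of $\CK_\emptyset(\Omega_\emptyset)$.

\emph{The differentials.} In the latter complex, the component from $v$ to $w$ is $\pm\partial_{v,w}$ if $v\lessdot w$. Otherwise it is zero, since $Z_\emptyset(v)$ is then open and closed in $Z_\emptyset(\{v,w\})$. As $d^2=0$, changing one element of a chain $e\lessdot\cdots\lessdot w$ changes the composite of the connecting maps by a sign. So Lemma \ref{chains} gives $\partial_{v,w}\circ\partial_v=\pm\partial_w$. By Proposition \ref{cells},
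\[
\Theta_w\partial_{v,w}\Theta_v^{-1}\circ D_v=\Theta_w\partial_{v,w}\partial_v=\pm D_w=\pm p_{v,w}\circ D_v .
\]
Since $D_v$ is surjective, $\Theta_w\partial_{v,w}\Theta_v^{-1}=\pm p_{v,w}$. Thus the differential has components $\pm p_{v,w}$, and the signs satisfy (\ref{square}) because $d^2=0$. By Section \ref{s:setup}, $C^\bullet$ is isomorphic to $C_{i_0-\bullet}$.

\emph{The topologies.} The map $\Theta_e$ is a homeomorphism by Proposition \ref{topology}(iii). For $v\lessdot w$, both $\partial_{v,w}$ and $p_{v,w}$ are continuous and, by (\ref{onto}), surjective, hence open. By induction on $l(w)$, every $\Theta_w$ (for $I=\emptyset$) is a homeomorphism. Both maps in (\ref{terms}) are open as well, so $C^l=C_{i_0-l}$ topologically.

Now $h^{r+l}(F^l)$ injects continuously into $C^l$. So it is Hausdorff, hence of compact type, and it maps homeomorphically onto the closed subspace of cocycles. The surjection $h^{r+l}(F^l)\to h^{r+l}(\CK(\Omega_\emptyset))$ is open. Together with Proposition \ref{fundamental}, this gives topological isomorphisms
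\[
h^{r+l}(K_{\sF^{\wa}})\cong h^{r+l}(\CK(\Omega_\emptyset))\cong H_{i_0-l}(C_\bullet)
\]
for all $l\in\mathbb Z$, all three groups being zero for $l<0$. The right-hand side is Hausdorff because $C_\bullet$ is a complex of admissible representations. For $i=i_0-l$ we have $n-i=r+l$, and the theorem follows from Proposition \ref{topology}(ii).
\end{proof}

\end{document}
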